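\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\newcommand\RR{{\mathbb R}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\SetOf[2]{\left\{#1\;\middle|\;#2\right\}}
\newcommand\scp[2]{\langle #1,#2\rangle}

\begin{document}

\title{Matchings and the $f$-Vectors of Tight Spans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The $h$-vector of the tight span of a generic finite metric is shown to count certain matchings, at most one on each
  even set of points.  This gives a short and elementary proof of Herrmann and Joswig's sharp upper bound for the face
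  numbers of an arbitrary tight span.  The sharpness follows from the greedy algorithm.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let $d$ be a metric on the set $X=\{1,\dots,n\}$.  Its \emph{tight span} $T_d$ consists of the bounded faces of the
polyhedron
\[ P_d \ = \ \SetOf{x\in\RR^n}{x_i+x_j\ge d(i,j)\text{ for all $i,j\in X$}} \quad , \]
where $i=j$ is allowed, so that $x\ge0$ on~$P_d$.  The construction is due to Isbell~\cite{Isbell} and
Dress~\cite{Dress}.  Through its relation to subdivisions of the second hypersimplex, Sturmfels and Yu~\cite{SY}
classified the generic six-point metrics, and Develin~\cite{Develin} determined the possible dimensions of generic tight
spans.  The purpose of this note is a simple proof of the following result on the number $f_k(T_d)$ of $k$-faces.

\begin{thm*}[Herrmann and Joswig~\cite{HJ}]
  Every metric $d$ on $n$ points satisfies
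  \[ f_k(T_d) \ \le \ 2^{n-2k-1}\frac{n}{n-k}\binom{n-k}{k} \qquad\text{for $0\le k<n$} \quad . \]
  For every $n$ some metric gives equality for all $k$ at once.
\end{thm*}

The inequality comes from an identity.  Call a matching $M$ on $X$ \emph{tight} if some $x\in P_d$ satisfies
$x_i+x_j=d(i,j)$ for all $ij\in M$.  We will show that, for generic~$d$,
\begin{equation}\label{eq:main}
  f_k(T_d) \ = \ \sum_{M\text{ tight matching}}\binom{|M|}{k} \quad .
\end{equation}
Each even subset of $X$ is the node set of at most one tight matching.  So the sum is at most
$\sum_i\binom{n}{2i}\binom{i}{k}$, and this is the number in the theorem.

Formula~\eqref{eq:main} appears to be new, but its proof owes much to earlier work.  The connection between perfect
matchings and faces of dimension $n/2$ is known from Dress~\cite{Dress} and Develin~\cite{Develin}.  The idea of
combining the absence of larger faces with a relation of Dehn-Sommerville type is that of Herrmann and
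Joswig~\cite{HJ}.  In the form used here this relation amounts to the symmetry of Stanley's local
$h$-vector~\cite{Stanley} for a triangulation of the twice dilated simplex.  The numbers $\binom{n}{2i}$ form the
Ehrhart $h^*$-vector of that simplex, see~\cite[\S4]{ABHPS}, so the bound could also be approached through the theory of
Betke and McMullen~\cite{BM}.  None of these results is assumed below.  We only use linear programming duality and basic
facts on polyhedra, as in Ziegler~\cite{Ziegler}.

The proof in~\cite{HJ} is an induction over the boundary of the hypersimplex.  It involves the Dehn-Sommerville
relations for balls, a passage to ``ideal'' metrics, and several alternating binomial sums.  It also depends on the
extremal example, which is verified by a case analysis of paths.  Two changes make all this unnecessary: we treat the
inequalities $x_i\ge0$ as loops, on a par with the other edges, and we run the induction on an exact formula.

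Section~\ref{sec:graphs} encodes the faces of $P_d$ by graphs and counts them in two ways.  In
Section~\ref{sec:matchings} we deduce~\eqref{eq:main} and the upper bound, non-generic metrics included.
Section~\ref{sec:max} completes the proof with an extremal metric.  The last section is a supplement which recovers the
version of the theorem for hypersimplices.

\section{Combinatorics of Tight Graphs}\label{sec:graphs}
\noindent
The upper bound does not need the triangle inequality.  So let $d$ be any \emph{distance function} on~$X$, that is, a
symmetric real function with $d(i,i)=0$, and define $P_d$ and $T_d$ as before.

By a \emph{graph} $G$ we mean a set of edges $ij$ with $i,j\in X$, where loops $ii$ are allowed.  The set of nodes
covered by its edges is $V(G)$, and $G$ is \emph{spanning} if $V(G)=X$.  For an edge $e=ij$ we write $d(e)=d(i,j)$, and
$a_e\in\RR^n$ is the vector with $\scp{a_e}{x}=x_i+x_j$.  The graph $G$ is \emph{tight} if the face
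\[ F_d(G) \ = \ \SetOf{x\in P_d}{\scp{a_e}{x}=d(e)\text{ for all $e\in G$}} \]
is not empty.  In particular, the empty graph is tight.

\begin{lem}\label{lem:basic}
  Let $G$ be a graph.
  \begin{enumerate}
  \item If $G$ is tight, then $F_d(G)$ is bounded if and only if $G$ is spanning.
  \item If $V(G)\subseteq U\subseteq X$, then $G$ is tight for $d$ if and only if it is tight for the
    restriction~$d|_U$.
  \end{enumerate}
\end{lem}

\begin{proof}
  An edge $ij\in G$ forces $0\le x_i\le d(i,j)$ on $F_d(G)$, while the coordinate of an uncovered node can be increased
  at will.  For the second claim note that the coordinate projection $P_d\to P_{d|_U}$ is onto: give each missing
  coordinate the value $\max d$.
\end{proof}

We call $d$ \emph{generic} if for each tight graph $G$ the vectors $a_e$, $e\in G$, are linearly independent.  For a
metric with positive distances this means that $P_d$ is simple, as in~\cite{HJ}.  By Lemma~\ref{lem:basic}, restrictions
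of generic distance functions are generic.  Examples arise as in~\cite[\S3]{Develin}.

\begin{lem}\label{lem:generic}
  If the numbers $d(i,j)$, $i<j$, are linearly independent over~$\QQ$, then $d$ is generic.  In particular, the generic
  distance functions are dense.
\end{lem}

\begin{proof}
  Since the $a_e$ are integral it suffices to consider a relation $\sum_{e\in G}\lambda_ea_e=0$ with rational
  coefficients.  Evaluation at a point of $F_d(G)$ gives $\sum_{e\in G}\lambda_ed(e)=0$.  Hence the relation involves
  loops only, and their vectors are independent.
\end{proof}

For the rest of this section let $d$ be generic.  At a vertex $v$ of $P_d$ let $G_v$ be the graph of all edges with
$\scp{a_e}{v}=d(e)$.  Its vectors form a basis of~$\RR^n$, so the functions
\[ y_e \ = \ \scp{a_e}{x}-d(e) \qquad\text{for $e\in G_v$} \]
are affine coordinates with origin~$v$.  The polyhedron $P_d$ lies in the orthant $y\ge0$ and agrees with it near~$v$.
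Thus the faces through $v$ are the $F_d(G)$ with $G\subseteq G_v$; they are pairwise distinct, and
$\dim F_d(G)=n-|G|$.  As $P_d$ contains no line, each non-empty face has a vertex.  Therefore $G\mapsto F_d(G)$ is a
bijection from the tight graphs to the non-empty faces, and \emph{the $k$-faces of $T_d$ correspond to the spanning
tight graphs with $n-k$ edges}.

For $U\subseteq X$ we let
\[ h_U(t) \ = \ \sum_{G\text{ tight},\ V(G)=U}(t-1)^{|U|-|G|} \quad . \]
Then $h_X(t)=\sum_kf_k(T_d)(t-1)^k$, and the coefficients of this polynomial form the \emph{$h$-vector} of~$T_d$.  By
Lemma~\ref{lem:basic}, $h_U$ is the same polynomial for~$d|_U$.  The next proof is the classical count of faces by their
optimal vertices; see McMullen~\cite{McMullen}, Kalai~\cite{Kalai}, and~\cite[\S2]{HJ}.

\begin{prop}\label{prop:count}
  For generic $d$ we have
  \[
  h_X(t) \ = \ \sum_{G\text{ tight}}t^{|G|}(1-t)^{n-|G|}
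  \ = \ \sum_{U\subseteq X}t^{|U|}(1-t)^{n-|U|}\,h_U(1/t) \quad .
  \]
\end{prop}

\begin{proof}
  Choose $c\in\RR^n$ with positive entries which is not a linear combination of fewer than $n$ of the~$a_e$.  At each
  vertex $v$ we then have
  \[ \scp{c}{x} \ = \ \scp{c}{v}+\sum_{e\in G_v}\gamma_ey_e \qquad\text{with all $\gamma_e\ne0$} \quad . \]
  Let $D_v$ be the set of edges with $\gamma_e<0$.  For $G\subseteq G_v$, the vertex $v$ maximizes $c$ on $F_d(G)$ if and
  only if $G_v\setminus G\subseteq D_v$, and it minimizes $c$ if and only if $D_v\subseteq G$.  In either case $v$ is the
  only optimal point.

  Since $c>0$ and $x\ge0$ on~$P_d$, a maximum exists precisely on the bounded non-empty faces, and a minimum exists on
  all non-empty faces.  Sorting the former by their maximal and the latter by their minimal vertices gives
  \begin{align*}
    h_X(t) \ &= \ \sum_v\sum_{A\subseteq D_v}(t-1)^{|A|} \ = \ \sum_vt^{|D_v|} \quad , \\
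    \sum_{G\text{ tight}}t^{|G|}(1-t)^{n-|G|} \ &= \ \sum_v\sum_{D_v\subseteq G\subseteq G_v}t^{|G|}(1-t)^{n-|G|}
    \ = \ \sum_vt^{|D_v|} \quad .
  \end{align*}
  This is the first equation.  For the second one sort the tight graphs by $U=V(G)$.
\end{proof}

\section{Tight Spans and Matchings}\label{sec:matchings}
\noindent
A \emph{matching} is a graph, possibly empty, which has no loops and whose edges are pairwise disjoint.  It is
\emph{perfect} if it is spanning.  Substituting $t=1+z$ in the following theorem and comparing the coefficients of $z^k$
gives~\eqref{eq:main}.

\begin{thm}\label{thm:matchings}
  For generic $d$ we have
  \[ h_X(t) \ = \ \sum_{M\text{ tight matching}}t^{|M|} \quad . \]
\end{thm}

\begin{proof}
  Let $m_U(t)$ be the sum of $t^{|M|}$ over the tight matchings with $V(M)\subseteq U$.  We have
  $h_\emptyset=m_\emptyset=1$, and by induction on $n$ we may assume that $h_U=m_U$ for all $U\subsetneq X$.

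  A matching $M$ covers $2|M|$ nodes, whence $\sum_{U\supseteq V(M)}t^{|U|}(1-t)^{n-|U|}=t^{2|M|}$.  Dividing by
  $t^{|M|}$ and summing over the tight matchings we get
  \[ m_X(t) \ = \ \sum_{U\subseteq X}t^{|U|}(1-t)^{n-|U|}\,m_U(1/t) \quad . \]
  Subtract this from the equation in Proposition~\ref{prop:count}.  All terms with $U\ne X$ cancel, and so the
  polynomial $\delta=h_X-m_X$ satisfies
  \[ \delta(t) \ = \ t^n\,\delta(1/t) \quad . \]
  A spanning graph has at least $n/2$ edges, with equality precisely for the perfect matchings.  Hence $h_X$ has degree
  at most $n/2$, and for even $n$ its coefficient of $t^{n/2}$ is the number of tight perfect matchings.  The same is
  true of~$m_X$.  Thus all exponents in $\delta(t)$ are smaller than $n/2$, while all exponents in $t^n\delta(1/t)$ are
  larger than $n/2$.  It follows that $\delta=0$.
\end{proof}

\begin{exmp}
  Let $d(1,3)=d(2,4)=3$, and let the other distances between four points be~$2$; this is the generic metric
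  of~\cite[Example~4.5]{HJ}.  The tight matchings are the empty one, the six single edges, and $\{13,24\}$.  So
  $h_X(t)=1+6t+t^2$, and the $f$-vector is $(8,8,1)$.  Indeed, $T_d$ is a quadrangle with an edge attached to each
  corner.
\end{exmp}

Three lemmas lead from here to the upper bound.  The first is a special case of the uniqueness of optimal fractional
matchings~\cite[Proposition~2.7]{Develin}.

\begin{lem}\label{lem:unique}
  For generic $d$, two tight matchings $M,M'$ with $V(M)=V(M')$ are equal.
\end{lem}

\begin{proof}
  By symmetry assume that $\sum_{e\in M}d(e)\le\sum_{e\in M'}d(e)$.  Any $x\in F_d(M)$ satisfies
  \[ \sum_{e\in M}d(e) \ = \ \sum_{i\in V(M)}x_i \ = \ \sum_{e\in M'}\scp{a_e}{x} \ \ge \ \sum_{e\in M'}d(e) \quad . \]
  So equality holds in each term of the last inequality, and $M\cup M'$ is tight.  Its vectors are independent, and
  therefore $\sum_{e\in M}a_e=\sum_{e\in M'}a_e$ implies $M=M'$.
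\end{proof}

The second one is the familiar principle that perturbation refines the normal fan.

\begin{lem}\label{lem:perturb}
  For each distance function $d$ there is a generic distance function $d'$ with $f_k(T_d)\le f_k(T_{d'})$ for all~$k$.
\end{lem}

\begin{proof}
  For a fixed graph $G$ the pairs $(d,x)$ with $x\in F_d(G)$ form a polyhedral cone.  Its projection, the set of distance
  functions for which $G$ is tight, is thus closed.  There are finitely many graphs, so by Lemma~\ref{lem:generic} we can
  choose a generic $d'$ so close to $d$ that each graph which is tight for $d'$ is tight for~$d$.

  Let $F$ be a $k$-face of~$T_d$.  The vectors $w$ which attain their minimum on $P_d$ exactly along $F$ form a
  relatively open cone of dimension $n-k$.  Pick one which is not a linear combination of fewer than $n-k$ of the~$a_e$.
  Being bounded below on~$P_d$, the vector $w$ is non-negative, so it has a minimum on~$P_{d'}$, too.  By linear
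  programming duality $w=\sum_{e\in G}\lambda_ea_e$, where all $\lambda_e>0$ and $G$ is tight for~$d'$.

  On $P_d$ we have $\scp{w}{x}\ge\sum_{e\in G}\lambda_ed(e)$, with equality exactly on $F_d(G)$, which is not empty.
  Hence $F=F_d(G)$, and $G$ is spanning by Lemma~\ref{lem:basic}.  The choice of $w$ gives $|G|\ge n-k$, and the
  independence of the vectors of $G$ gives $k\le n-|G|$.  So $G$ corresponds to a $k$-face of~$T_{d'}$.  Since $G$
  determines~$F$, this assignment is injective.
\end{proof}

The third one is a standard identity; the recursion in its proof also occurs in~\cite[\S4]{HJ}.

\begin{lem}\label{lem:binomial}
  For $0\le k<n$ we have
  \[ \sum_i\binom{n}{2i}\binom{i}{k} \ = \ 2^{n-2k-1}\frac{n}{n-k}\binom{n-k}{k} \quad . \]
\end{lem}

\begin{proof}
  The left hand side $b(n,k)$ is the coefficient of $z^k$ in $\frac12\bigl((1+s)^n+(1-s)^n\bigr)$, where $s^2=1+z$.
  From $(1\pm s)^2=2(1\pm s)+z$ we get $b(n,k)=2b(n-1,k)+b(n-2,k-1)$ for $n\ge3$.  The right hand side equals
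  $2^{n-2k-1}\bigl(\binom{n-k}{k}+\binom{n-k-1}{k-1}\bigr)$, which is defined for all integers $k$ if we let
  $\binom{p}{q}=0$ unless $0\le q\le p$.  By Pascal's rule it obeys the same recursion.  For $n=1$ and $n=2$ both sides
  are the coefficients of $1$ and $2+z$, respectively.
\end{proof}

\begin{thm}\label{thm:upper}
  Each distance function $d$ on $n$ points satisfies
  \[ f_k(T_d) \ \le \ 2^{n-2k-1}\frac{n}{n-k}\binom{n-k}{k} \qquad\text{for $0\le k<n$} \quad . \]
  For generic $d$, equality holds for all $k$ if and only if each even subset of $X$ is the node set of a tight matching.
\end{thm}

\begin{proof}
  By Lemma~\ref{lem:perturb} we may assume that $d$ is generic.  By Lemma~\ref{lem:unique} there are at most
  $\binom{n}{2i}$ tight matchings with $i$ edges, with equality if and only if each $2i$-set occurs as a node set.  Now
  apply~\eqref{eq:main} and Lemma~\ref{lem:binomial}; the ``only if'' part follows from the case $k=0$.
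\end{proof}

\section{A Metric Attaining the Bound}\label{sec:max}
\noindent
We look for a metric with a tight matching on each even set.  For $1\le i<j\le n$ let
\[ d^*(i,j) \ = \ 1+\varepsilon(ij) \ , \qquad\text{where}\quad \varepsilon(ij) \ = \ \pi^{-(in+j)} \quad . \]
Any transcendental number greater than $2$ could replace~$\pi$.  All these distances lie between $1$ and~$2$, so $d^*$ is
a metric.  The exponents $in+j$ are positive and distinct, so the distances are linearly independent over~$\QQ$, and
$d^*$ is generic by Lemma~\ref{lem:generic}.

\begin{thm}\label{thm:max}
  The metric $d^*$ attains the bound of Theorem~\ref{thm:upper} for all~$k$.
\end{thm}

\begin{proof}
  Given an even set $U\subseteq X$, build a matching $M$ with $V(M)=U$ greedily, always adding the longest edge between
  two nodes of $U$ which are still uncovered.  For $i\in U$ let $x_i$ be half the length of the edge of $M$ at~$i$.  Then
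  $x_i>1/2$, and $x_i+x_j=d^*(i,j)$ for $ij\in M$.

  Now let $i,j\in U$ be distinct with $ij\notin M$, and let $e$ be the first edge chosen which covers one of them.  At
  that step $ij$ was still available.  Hence $\varepsilon(ij)<\varepsilon(e)$, which means
  $\varepsilon(ij)\le\varepsilon(e)/\pi$, and
  \[ x_i+x_j \ > \ \frac{1+\varepsilon(e)}{2}+\frac12 \ > \ 1+\varepsilon(ij) \ = \ d^*(i,j) \quad . \]
  So $M$ is tight for $d^*|_U$, and by Lemma~\ref{lem:basic} also for~$d^*$.  Theorem~\ref{thm:upper} gives the claim.
\end{proof}

This finishes the proof of the theorem in the introduction.

\section{Back to the Hypersimplex}
\noindent
Herrmann and Joswig also state their bound for triangulations of the second hypersimplex $\Delta_{n,2}$, the convex hull
of the points $a_{ij}$ with $i\ne j$; see~\cite[Theorem~4.10]{HJ}.  We view the simplices of such a
triangulation~$\Delta$, the empty one included, as loopless graphs.  The $h$-vector is then given by
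$\sum_ih_i(\Delta)t^i=\sum_{G\in\Delta}t^{|G|}(1-t)^{n-|G|}$.

\begin{cor}
  For $n\ge3$ each regular triangulation $\Delta$ of $\Delta_{n,2}$ without new vertices satisfies
  $h_1(\Delta)\le\binom n2-n$ and $h_i(\Delta)\le\binom{n}{2i}$ for $i\ne1$.  The heights $d^*$ induce a triangulation
  with equality throughout.
\end{cor}

\begin{proof}
  Regularity means that, for some distance function~$d$, a loopless graph $G$ belongs to $\Delta$ if and only if some
  $x\in\RR^n$ satisfies $x_i+x_j\ge d(i,j)$ for all $i\ne j$, with equality on~$G$.  Fix one such $x$ for each simplex.
  Add $2C$ to all off-diagonal values of~$d$, and $C$ to all coordinates of these points.  For large $C$ the points become
  positive, and $d$ becomes a metric with positive distances and strict triangle inequalities.  Then $\Delta$ is the set
  of loopless tight graphs.

  If $x\in P_d$ and $x_i=0$, then $x_j+x_l\ge d(i,j)+d(i,l)>d(j,l)$ for all $j,l\ne i$.  So a tight graph with the loop
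  $ii$ lies in the star $\{ij\mid j\in X\}$.  This star is tight, as the point $d(i,\cdot)$ shows, and its vectors are
  independent.  Hence $d$ is generic, and the tight graphs containing $ii$ contribute a total of $t$ to the middle sum in
  Proposition~\ref{prop:count}.  Thus $\sum_ih_i(\Delta)t^i=h_X(t)-nt$, and the bounds follow from
  Theorem~\ref{thm:matchings} and Lemma~\ref{lem:unique}.

  Finally, the argument for Lemma~\ref{lem:generic} shows that all cells induced by $d^*$ are simplices, and the matchings
  found in Section~\ref{sec:max} stay tight when $2C$ is added.
\end{proof}

\end{document}
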